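# Half-waves: a short proof of the Gonon–Grigoryeva–Ortega bound for random echo state networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonon, Grigoryeva and Ortega proved an explicit error bound for approximating a functional by a randomly generated ReLU echo state network. We give a short, self-contained proof with the same network, the same sampling law and a smaller constant. We split $e^{it}$ into a function that vanishes on a half-line and its conjugate mirror image. This gives the readout in closed form, with no affine correction, and reduces the theorem to one mean and one second moment. The same argument proves the authors' static theorem on Hilbert spaces.

## 1. The theorem

Throughout, $\sigma(t)=\max(t,0)$ acts componentwise, and $|\cdot|$ is the Euclidean or Hilbert norm. Results of [1] are numbered as in its arXiv version.

Fix integers $d,T,N\ge1$ and reals $M,M_T,R>0$. Put $q=d(T+1)$ and $\rho=\max(M_TR,1)$, and let $B_R\subset\mathbb R^q$ be the centred ball of radius $R$. Let $0\in D\subset\{v\in\mathbb R^d:|v|\le M\}$. For an input sequence $z\in D^{\mathbb Z_-}$ write
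$$s_t(z)=(z_t,z_{t-1},\dots,z_{t-T})\in\mathbb R^q .$$

**The target.** Let $H:D^{\mathbb Z_-}\to\mathbb R$ satisfy the following two conditions, both implied by Assumption 1 of [1].

**(H1)** There are $L>0$ and a summable sequence $\lambda_j\ge0$ such that
$$|H(z)-H(z')|\le L\sum_{j\ge0}\lambda_j|z_{-j}-z'_{-j}|\qquad\text{for all }z,z'.$$

**(H2)** There is $g\in L^1(\mathbb R^q;\mathbb C)$, square integrable on $B_R$, such that
$$H(\dots,0,0,z_{-T},\dots,z_0)=\int_{\mathbb R^q}e^{iw\cdot s_0(z)}g(w)\,dw\qquad\text{for all }z .$$

The error from discarding high frequencies and old inputs is measured by
$$\varepsilon=\int_{\mathbb R^q\setminus B_R}|g(w)|\,dw+LM\sum_{j>T}\lambda_j .$$

**The network of [1].** Draw $a_1,\dots,a_N$ uniformly from $B_R$ and $b_1,\dots,b_N$ uniformly from $[-\rho,\rho]$, all independently. Let $a$ be the matrix with rows $a_n$ and $b$ the vector with entries $b_n$. Define $S:\mathbb R^q\to\mathbb R^q$ and $c:\mathbb R^d\to\mathbb R^q$ by
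$$S(v_0,\dots,v_T)=(0,v_0,\dots,v_{T-1}),\qquad cv=(v,0,\dots,0),$$
and set
$$\bar A=\begin{pmatrix}S&0\\ aS&0\end{pmatrix},\qquad \bar C=\begin{pmatrix}c\\ ac\end{pmatrix},\qquad \bar\zeta=\begin{pmatrix}0\\ b\end{pmatrix}.$$
The network has states $x_t\in\mathbb R^{2(q+N)}$, a row vector $W$ as readout, and equations
$$x_t=\sigma\left(\begin{pmatrix}\bar A&-\bar A\\-\bar A&\bar A\end{pmatrix}x_{t-1}+\begin{pmatrix}\bar C\\-\bar C\end{pmatrix}z_t+\begin{pmatrix}\bar\zeta\\-\bar\zeta\end{pmatrix}\right),\qquad y_t=Wx_t,\qquad t\in\mathbb Z_-. \tag{1}$$

**Theorem A.** *System (1) has exactly one solution for every input (the echo state property). There is a readout $W$, a measurable function of $(a,b)$, such that every $z\in D^{\mathbb Z_-}$ with $|s_0(z)|\le M_T$ satisfies*
$$\mathbb E\,|y_0(z)-H(z)|^2\le\frac KN+\varepsilon^2, \tag{2}$$
*where*
$$K=\frac{64}{3}\,\rho\operatorname{Vol}(B_R)\int_{B_R}(1+M_T|w|)^3|g(w)|^2\,dw .$$

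**This contains the main theorem of [1].** Theorem 2 of [1] concerns a random input $Z$ with $|s_0(Z)|\le M_T$, independent of the weights as in [1, §4.1]. It asserts the echo state property and
$$\big(\mathbb E\,|y_0(Z)-H(Z)|^2\big)^{1/2}\le\sqrt{C_{T,R}/N}+\varepsilon, \tag{3}$$
where
$$C_{T,R}=16\rho\operatorname{Vol}(B_R)(M_T+1)^2(M_T^3+M_T+2)\int_{B_R}\max(1,|w|^3)|g(w)|^2\,dw .$$
For $m\ge0$ we have $(1+m|w|)^3\le(1+m)^3\max(1,|w|^3)$ and $4(1+m)\le3(m^3+m+2)$. Hence $K\le C_{T,R}$. Integrating (2) against the law of $Z$ and taking square roots gives (3).

## 2. Earlier proofs and what is new

Writing the target as the mean of one random neuron goes back to Barron [2]. For a prescribed sampling law it is due to Rahimi and Recht [3]. The work lies in finding such a representation for ReLU neurons, with a controlled second moment and with biases in the prescribed interval. Two methods are relevant.

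**Taylor expansion with an affine correction.** Following Klusowski and Barron [4], the proof in [1] represents $e^{it}-1-it$ by ReLUs. For a target $f$, this leaves the term $f(0)+\nabla f(0)\cdot x$. That term needs a second representation, derived from the fact that $f(0)$ and $\nabla f(0)$ are real. Both densities must then be estimated. Theorem 2 of [1] is reached through Proposition 2, the sampling step of Theorem 1, Proposition 3, Corollary 1 and Proposition 6.

The most compact version of this argument that I know is Gonon's [5, §2]. It treats sampling densities of full support and retains both representations. Lamperski and Lekang [6] instead add the affine term to the network, and Foss and Lamperski [7] remove it by further lemmas.

**A bump function.** A compactly supported smooth function is the convolution of its second derivative with $\sigma$. One can therefore avoid the affine term by cutting off outside the range of the inputs, as in Bresler and Nagaraj [8] and Bubeck, Eldan, Lee and Mikulincer [9].

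This needs spare room for the biases: [8] uses $[-2,2]$ for arguments in $[-1,1]$. Theorem A has no such room when $\rho=M_TR$. The argument $t=w\cdot s_0$ can then range over $[-\rho,\rho]$, while every mixture $\int_{-\rho}^{\rho}k(\beta)\sigma(t+\beta)\,d\beta$ vanishes at $t=-\rho$.

**The new step.** We cut off *inside* the range of the inputs, and on one side only. We choose the cutoff so that the part removed at frequency $w$ is restored exactly by the neurons with weight $-w$. This fits the prescribed bias interval and produces no affine term.

The proof thus needs one kernel, independent of the target, and one pointwise bound on it. It does not differentiate the target or require its truncated Fourier integral to be real. We also bypass two parts of the route in [1] that Theorem 2 does not need: the inversion $w\mapsto R^2w/|w|^2$ and the analysis of general linear reservoirs. As a by-product, the factor of degree five in $M_T$ in $C_{T,R}$ drops to degree three.

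The network, and its use of $\sigma(p)-\sigma(-p)=p$, are from [1]. Later reservoir bounds [10, 11] concern other architectures, and the faster static rates in [12, 13] concern other sampling laws and function classes. I know of no other proof of (3). The complementary output-feedback results of [1, §6] are not treated here.

## 3. Proof of Theorem A

Let $\chi$ be the distribution function of the tent density, and define the *half-wave* $\psi$ and the kernel $k$ by
$$\chi(t)=\int_{-\infty}^t\sigma(1-|u|)\,du,\qquad \psi(t)=\chi(t)e^{it},\qquad k(\beta)=\psi''(-\beta).$$
The function $\psi$ is $C^1$ and piecewise $C^2$. Put $k=0$ at the three exceptional points $0,\pm1$.

**Lemma.** *The kernel $k$ vanishes on $[1,\infty)$, and for all real $t$ and $\beta$,*
$$\psi(t)+\overline{\psi(-t)}=e^{it}, \tag{4}$$
$$\psi(t)=\int_{\mathbb R}k(\beta)\,\sigma(t+\beta)\,d\beta, \tag{5}$$
$$|k(\beta)|^2\le4+4\,\sigma(1-|\beta|)^2\le8. \tag{6}$$
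*In particular, the integrand in (5) vanishes unless $-t<\beta<1$.*

*Proof.* The tent is an even probability density, so $\chi(t)+\chi(-t)=1$. This gives (4).

Since $\psi$ vanishes on $(-\infty,-1]$, the kernel vanishes on $[1,\infty)$, and integration by parts gives $\psi(t)=\int_{-\infty}^t\psi''(u)(t-u)\,du$. Substituting $u=-\beta$ gives (5).

Finally, $\psi''(u)=(\chi''-\chi+2i\chi')(u)\,e^{iu}$, with $|\chi''|\le1$ and $0\le\chi\le1$. This gives (6). ∎

**Step 1: the states.** Split $x_t=(x_t',x_t'')$ into halves. The state equation in (1) says that
$$x_t=(\sigma(p_t),\sigma(-p_t)),\qquad p_t=\bar A(x'_{t-1}-x''_{t-1})+\bar Cz_t+\bar\zeta .$$
Since $\sigma(p)-\sigma(-p)=p$, its solutions correspond bijectively to those of $p_t=\bar Ap_{t-1}+\bar Cz_t+\bar\zeta$. With $p_t=(u_t,r_t)\in\mathbb R^q\times\mathbb R^N$, this reads
$$u_t=Su_{t-1}+cz_t,\qquad r_t=au_t+b .$$
As $S^{T+1}=0$, the first equation has the unique solution $u_t=s_t(z)$. This proves the echo state property. It also shows that coordinate $q+n$ of $x_0$ is $\sigma(a_n\cdot s_0(z)+b_n)$ for $1\le n\le N$.

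**Step 2: the readout.** Let $V=2\rho\operatorname{Vol}(B_R)$ and $G(w)=g(w)+\overline{g(-w)}$. Set
$$W_{q+n}=\frac VN\operatorname{Re}\big(G(a_n)\,k(b_n)\big),\qquad n=1,\dots,N,$$
and let the other entries of $W$ be zero. Fix $z$ such that $s=s_0(z)$ satisfies $|s|\le M_T$. By Step 1, $y_0(z)$ is the average of $N$ independent copies of
$$\xi=V\operatorname{Re}\big(G(a_1)k(b_1)\big)\,\sigma(a_1\cdot s+b_1).$$

**Step 3: two moments.** The pair $(a_1,b_1)$ has density $1/V$ on $B_R\times[-\rho,\rho]$. By the lemma,
$$\mathbb E\xi^2\le 8V\int_{B_R}|G(w)|^2\int_{-\infty}^1\sigma(w\cdot s+\beta)^2\,d\beta\,dw\le\frac{8V}3\int_{B_R}|G(w)|^2(1+M_T|w|)^3\,dw\le K .$$
The last step uses $|G(w)|^2\le2|g(w)|^2+2|g(-w)|^2$.

For $w\in B_R$ we have $|w\cdot s|\le\rho$, and also $1\le\rho$. So the integrand of (5) at $t=w\cdot s$ is supported in $[-\rho,\rho]$. Therefore
$$\begin{aligned}\mathbb E\xi&=\operatorname{Re}\int_{B_R}G(w)\,\psi(w\cdot s)\,dw\\&=\operatorname{Re}\int_{B_R}g(w)\big(\psi(w\cdot s)+\overline{\psi(-w\cdot s)}\big)\,dw=\operatorname{Re}\int_{B_R}g(w)\,e^{iw\cdot s}\,dw .\end{aligned}$$
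For the second equality, substitute $w\mapsto-w$ in the term containing $\overline{g(-w)}$ and conjugate that term. The third equality is (4).

Since $H$ is real, (H2) shows that $\mathbb E\xi$ is within $\int_{\mathbb R^q\setminus B_R}|g|$ of $H(\dots,0,z_{-T},\dots,z_0)$. By (H1), this value is within $LM\sum_{j>T}\lambda_j$ of $H(z)$. Hence
$$\mathbb E\,|y_0(z)-H(z)|^2=\frac{\operatorname{Var}\xi}{N}+|\mathbb E\xi-H(z)|^2\le\frac KN+\varepsilon^2 .\qquad∎$$

## 4. The static theorem on Hilbert spaces

The same lemma proves the principal static result, Theorem 1 of [1]. This section is not needed for Theorem A.

Let $X$ be a separable real Hilbert space. Let $(a_n,b_n)$, $1\le n\le N$, be independent with common law $\pi(dw)\otimes p(\beta)\,d\beta$ on $X\times\mathbb R$. Put
$$F(r)=2\int_{-r}^0\frac{d\beta}{p(\beta)},\qquad \Delta=F(1)-F(-1)=2\int_{-1}^1\frac{d\beta}{p(\beta)} .$$
As in [1], assume one of the following:

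- $p>0$ and $F$ is finite on $\mathbb R$.
- For some $R>0$, the measure $\pi$ is carried by $\{|w|\le R\}$, and $p(r)>0$ and $F(r)$ is finite for $|r|\le\max(MR,1)$.

**Theorem B.** *Let $f:X\to\mathbb R$ satisfy $f(x)=\int e^{i\langle w,x\rangle}\mu(dw)$ for $|x|\le M$, where $\mu$ is a complex measure. Suppose that the measure $E\mapsto|\mu|(E)+|\mu|(-E)$ has a density $h$ with respect to $\pi$, and that*
$$I_1=\int F(M|w|)\,|w|^2h^2\,d\pi<\infty,\qquad I_2=\int\max(1,|w|^2)\,h^2\,d\pi<\infty .$$
*Then there are weights $W_n$, each a measurable function of $(a_n,b_n)$, such that $f_N(x)=\sum_{n=1}^NW_n\sigma(\langle a_n,x\rangle+b_n)$ satisfies*
$$\mathbb E\,|f_N(x)-f(x)|^2\le\frac CN\quad\text{for all }|x|\le M,\qquad C=\tfrac12M^2I_1+8\max(1,M^2)\,\Delta I_2 .$$

*Proof.* Let $\mu^*(E)=\overline{\mu(-E)}$. By the Radon–Nikodym theorem, $\mu+\mu^*=G\pi$ with $|G|\le h$. Set
$$W_n=\frac{\operatorname{Re}\big(G(a_n)k(b_n)\big)}{N\,p(b_n)} .$$
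Fix $x$ with $|x|\le M$. Then $f_N(x)$ is the average of $N$ independent copies of $\operatorname{Re}\eta$, where
$$\eta=G(a_1)\,k(b_1)\,\sigma(\langle a_1,x\rangle+b_1)/p(b_1).$$
It suffices to show that $\mathbb E|\eta|^2\le C$ and $\operatorname{Re}\mathbb E\eta=f(x)$.

Write $t=\langle w,x\rangle$. The product $k(\beta)\sigma(t+\beta)$ vanishes outside the interval $-M|w|<\beta<1$. For $\pi$-almost every $w$, the density $p$ is positive on that interval. Thus
$$\mathbb E|\eta|^2\le\int h(w)^2\int_{-M|w|}^1\frac{|k(\beta)|^2\sigma(t+\beta)^2}{p(\beta)}\,d\beta\,\pi(dw).$$

For $\beta<-1$ we have $|k(\beta)|=1$ and $\sigma(t+\beta)\le M|w|$. This range contributes at most $\frac12M^2|w|^2F(M|w|)$ to the inner integral.

For $|\beta|\le1$ we have $\sigma(t+\beta)\le(1+|\beta|)\max(1,M|w|)$, and (6) gives
$$(1+|\beta|)^2|k(\beta)|^2\le4(1+|\beta|)^2+4(1-\beta^2)^2\le 4(1+|\beta|)^2+4(1-\beta^2)=8(1+|\beta|)\le16 .$$
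This range contributes at most $8\Delta\max(1,M^2|w|^2)$. Adding the two contributions gives $\mathbb E|\eta|^2\le C$.

In particular $\eta$ is integrable, so Fubini's theorem, (5) and (4) give
$$\operatorname{Re}\mathbb E\eta=\operatorname{Re}\int\psi(t)\,d(\mu+\mu^*)=\operatorname{Re}\int\big(\psi(t)+\overline{\psi(-t)}\big)\,d\mu=f(x).\qquad∎$$

The remaining assertions of [1, Theorem 1] follow directly. For an $\mathbb R^m$-valued target, apply Theorem B to each coordinate and add the constants. For an input law $\nu$ on $\{|x|\le M\}$, integration and Markov's inequality give
$$\|f_N-f\|_{L^2(\nu)}\le\sqrt{\frac{C}{\delta N}}\le\frac{\sqrt C}{\delta\sqrt N}$$
with probability at least $1-\delta$, for every $\delta\in(0,1)$.

**The constant in Theorem B.** The arXiv version of [1] states the constant $C^*=M^2I_1+8M^2\Delta I_2$. For $M\ge1$ we have $C\le C^*$.

For small $M$ the stated constant is false. Take $X=\mathbb R$, $\pi=\mu=\delta_0$, $R=N=1$, $M=1/32$, and $p$ uniform on $[-1,1]$. Then $f=1$, $I_1=0$, $I_2=4$ and $\Delta=8$, so $C^*=1/4$. But the only neuron vanishes identically with probability $1/2$, so every readout has mean square error at least $1/2$.

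The proof in [1] bounds $|\langle w,x\rangle|^2+1$ by $2M^2\max(1,|w|^2)$, which requires $M\ge1$. Repairing that step gives the factor $\max(1,M^2)$ of Theorem B. This issue does not affect Theorem A, which yields (3) for all $M$, $M_T$ and $R$.
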